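\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{rem}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\lcm}{\operatorname{lcm}}
\begin{document}

\title{Divisibility of the Fibonacci entry point by large integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Z(p)$ be the index of the first Fibonacci number divisible by the
prime $p$. For fixed $m$, Cubre and Rouse determined the density
$\zeta(m)$ of the primes with $m \mid Z(p)$. We count such primes up to
$x$ when $m$ grows with $x$. The recently proved extended Riemann
hypothesis gives the expected count $\zeta(m)\pi(x)$ for
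$m \leq x^{1/2-\epsilon}$, but the resulting error term exceeds the main
term when $m > \sqrt{x}$. We pass this barrier. The formula holds for
almost all $m \leq x^{1/2+o(1)}$, and it holds on average in the whole
range $m = o(x)$. Our estimates apply to every nondegenerate Lucas
sequence. The new tool is an elementary inequality, valid for an
arbitrary set of primes, that compares moduli of different sizes.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

Every prime $p$ divides a Fibonacci number $F_{n}$ with $n \geq 1$, and
the first such index is the entry point $Z(p)$. For instance $Z(7) = 8$,
because $F_{8} = 21$ and $7$ divides none of $1,1,2,3,5,8,13$. Put
\[
  M(m,x) = \#\{ p \leq x : m \mid Z(p) \}, \qquad
  \zeta(m) = \lim_{x \to \infty} M(m,x)/\pi(x).
\]
Lagarias \cite{Lagarias} showed that $\zeta(2) = 2/3$. Bruckman and
Anderson \cite{BA} predicted the value of $\zeta(m)$ for all $m$, and
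Cubre and Rouse confirmed the prediction.

\begin{thm}[\cite{CR}, Theorem 2]
\label{CRthm}
For every positive integer $m$,
\[
  \zeta(m) = \frac{\rho(m)}{m} \prod_{\substack{r \mid m\\ r \text{ prime}}}
  \left(1 - \frac{1}{r^{2}}\right)^{-1},
\]
where $\rho(m)$ is $1/2$ if $20 \mid m$, is $5/4$ if
$m \equiv 10 \pmod{20}$, and is $1$ otherwise.
\end{thm}

The same definitions make sense for a Lucas sequence $U_{0} = 0$,
$U_{1} = 1$, $U_{n} = a_{1} U_{n-1} + a_{2} U_{n-2}$, where $a_{1}$ and
$a_{2}$ are nonzero integers. We fix such a sequence and assume that it
is nondegenerate, meaning that the ratio $\gamma$ of the roots of
$t^{2} - a_{1}t - a_{2}$ is not a root of unity. Let
$\Delta = a_{1}^{2} + 4a_{2}$. From now on $Z$, $M$ and $\zeta$ refer to
this sequence, and the primes dividing $2a_{2}\Delta$ are left out of
$M(m,x)$. Implied constants may depend on $a_{1}$ and $a_{2}$. Closed
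formulas for $\zeta(m)$ are known in all cases, by work of Wiertelak
\cite{Wiertelak}, Sanna \cite{Sanna} and Cera Da Concei\c{c}\~ao
\cite{Cera}.

How large can $m$ be, in terms of $x$, for $M(m,x)$ to remain close to
$\zeta(m)\pi(x)$? Sanna's theorem, in the form given in
\cite[Theorem 1]{Cera}, saves a factor of about $(\log x)^{1/8}$ over
$\pi(x)$ and requires $m$ to be at most a small power of $\log x$. For
the order of a rational number modulo $p$, with $m$ fixed, Moree
\cite{Moree} obtained an error of square-root size from the extended
Riemann hypothesis (ERH). Proofs of ERH have now appeared
\cite{OpenAI, Liu}, and Moree's method then gives
\begin{equation}
\label{baseline}
  M(m,x) = \zeta(m) \Li(x) + O_{\epsilon}(x^{1/2+\epsilon})
\end{equation}
uniformly in $m$ (see Lemma~\ref{uniform}). For the Fibonacci numbers
this settles the range $m \leq x^{1/2-2\epsilon}$. When $m > \sqrt{x}$,
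however, the error in a single application of the Chebotarev density
theorem is larger than the main term. Our main result goes past this
point.

\begin{thm}
\label{main}
Suppose that $x \geq 3$, $0 \leq \eta \leq 1/6$ and
$1/2 \leq Q \leq x^{1/2+\eta}$. Then
\[
  \sum_{Q < m \leq 2Q} \bigl| M(m,x) - \zeta(m)\pi(x) \bigr|
  \ll \left(\eta + \frac{1}{\log x}\right)^{1/12} \pi(x).
\]
\end{thm}

In the Fibonacci case we have $\zeta(m) \geq 1/(2m)$. Writing
$\epsilon = (\eta + 1/\log x)^{1/24}$, we conclude that
$M(m,x)/(\zeta(m)\pi(x))$ is within $\epsilon$ of $1$ for all but
$O(\epsilon Q)$ of the integers $m \in (Q,2Q]$. In particular, the
formula of Bruckman and Anderson is asymptotically correct for almost
all $m \leq x^{1/2+o(1)}$, however slowly the $o(1)$ tends to zero.

For the set of all primes in a fixed residue class, estimates of this
shape with better error terms are due to Bombieri, Friedlander and
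Iwaniec \cite{BFI2, BFI3}; see \cite{HLWW} for recent progress on large
divisors of shifted primes. The condition $m \mid Z(p)$ also involves
the splitting of $p$ in nonabelian fields of unbounded degree, and we do
not know how to insert this into the dispersion method of \cite{BFI2}.
We prove instead an inequality (Theorem~\ref{transfer}) that holds for
\emph{any} set of primes. It bounds the total error for moduli of size
$Q$ in terms of the total error for moduli below $2Qx^{-\lambda}$, with a
loss that tends to zero with $\lambda$.

The idea is as follows. For each prime factor $r$ of $m$ of intermediate
size, we subtract a constant close to $1/(\sqrt{2}\,r)$ from the
indicator function of $r \mid p \pm 1$. All the new terms that this
creates have smaller moduli. The modified functions are orthogonal with
respect to a suitable weight, and the Cauchy--Schwarz inequality gives a
saving because $\sqrt{2} - 1 < 1/2$. The orthogonality is the one behind
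Selberg's sieve, and we count close pairs of divisors by the Fourier
method found in Hall and Tenenbaum \cite{HT}. Hooley \cite{Hooley57} used
the Cauchy--Schwarz inequality to handle moduli near $\sqrt{x}$ when they
are weighted by a Dirichlet character.

Once the moduli near $\sqrt{x}$ are under control, we can reach all
larger ones on average.

\begin{thm}
\label{mean}
Fix a positive integer $q$. For $x \geq 3$ and $1/2 \leq Q \leq x$,
\[
  \sum_{\substack{Q < m \leq 2Q\\ q \mid m}}
  \bigl( M(m,x) - \zeta(m)\pi(x) \bigr)
  \ll_{q} \left( \frac{1}{(\log x)^{1/13}}
  + \Bigl(\frac{Q}{x}\Bigr)^{1/3} \right) \pi(x).
\]
\end{thm}

For the Fibonacci numbers this is an asymptotic formula whenever
$Q = o(x)$. That is essentially the whole range, since $M(m,x) = 0$ for
$m > x+1$. Summing over $Q$ solves the Titchmarsh divisor problem for the
entry point. Let $\tau(n)$ be the number of divisors of $n$.

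\begin{cor}
\label{titch}
For the Fibonacci numbers,
\[
  \sum_{p \leq x} \tau(Z(p)) = \frac{1669}{1694}
  \prod_{r \text{ prime}} \left(1 + \frac{1}{r^{3}-r}\right) x
  + O\left(\frac{x}{(\log x)^{1/13}}\right).
\]
\end{cor}

It is natural to expect that $M(m,x) \sim \zeta(m)\pi(x)$ for every
$m \leq x^{1-\epsilon}$. We do not prove this, even for almost all $m$:
for a fixed small $\eta$, Theorem~\ref{main} saves only a constant
factor. We also point out that \cite{OpenAI} and \cite{Liu} are very
recent preprints. They enter only through Lemma~\ref{count}, and a reader
who prefers may regard ERH as a hypothesis in \eqref{baseline},
Theorems~\ref{main} and \ref{mean}, and Corollary~\ref{titch}.
Theorem~\ref{transfer} does not depend on it.

The paper is arranged as follows. Section~\ref{back} lists the results
that we quote. Section~\ref{modp} expresses the condition $m \mid Z(p)$
in terms of a torus, and Section~\ref{galois} applies the Chebotarev
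density theorem to its division fields. Section~\ref{sieve} contains the
inequality described above. In Section~\ref{density} we deduce
Theorems~\ref{main} and \ref{mean} and the corollary.

\section{Background}
\label{back}

The letters $p$, $r$ and $\ell$ denote primes. We write $\varphi$ and
$\mu$ for the Euler and M\"obius functions, $\omega(n)$ for the number of
primes dividing $n$, and $\rad(n)$ for their product. The notation
$d \mid m^{\infty}$ means $\rad(d) \mid m$. Under a summation sign,
$m \sim Q$ means $Q < m \leq 2Q$. The symbol $\one[\,\cdot\,]$ is $1$ if
the enclosed statement holds and $0$ if not. An integer is
\emph{$y$-smooth} if all of its prime factors are at most $y$, and
\emph{$y$-rough} if they all exceed $y$. Finally,
$\Li(x) = \int_{2}^{x} dt/\log t$ and $\zeta_{n} = e^{2\pi i/n}$.

\begin{thm}[\cite{OpenAI}; \cite{Liu}, Theorem 1.1]
\label{erh}
For every number field, all zeros of the Dedekind zeta function in the
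strip $0 < \Re s < 1$ lie on the line $\Re s = 1/2$.
\end{thm}

Combined with the work of Lagarias and Odlyzko \cite{LO} and Hensel's
bound for the discriminant, this has the following consequence.

\begin{thm}[\cite{Serre}, Th\'eor\`eme 4 and Proposition 6]
\label{cheb}
Let $K/\Q$ be a Galois extension of degree $k$ in which every ramified
prime divides the positive integer $D$. For $x \geq 2$, the number of
primes $p \leq x$ that split completely in $K$ is
$\Li(x)/k + O(\sqrt{x} \log(kDx))$, with an absolute implied constant.
\end{thm}

To bound degrees from below we use a theorem of Schinzel.

\begin{thm}[\cite{Schinzel}, Theorem 2]
\label{schinzel}
Let $K$ be a number field containing exactly $w$ roots of unity of order
dividing $e$, and let $\gamma \in K^{\times}$. The Galois group of
$t^{e} - \gamma$ over $K$ is abelian if and only if $\gamma^{w}$ is an
$e$th power in $K$.
\end{thm}

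We need one upper bound from sieve theory.

\begin{lem}
\label{brun}
Let $q \geq 1$ and $Y \geq 2$, and let $\mathcal{R}$ be a set of primes
not exceeding $Y$. The number of $k \leq Y$ that have no prime factor in
$\mathcal{R}$, and for which $qk+1$ or $qk-1$ is prime, is
\[
  \ll \frac{q}{\varphi(q)} \cdot \frac{Y}{\log Y}
  \prod_{r \in \mathcal{R}} \left(1 - \frac{1}{r}\right).
\]
\end{lem}
\begin{proof}
Fix the sign, and set aside the $O(\sqrt{Y})$ values of $k$ with
$qk \pm 1 \leq \sqrt{Y}$. For each $r \leq \sqrt{Y}$, the remaining $k$
avoid $\one[r \nmid q] + \one[r \in \mathcal{R}]$ residue classes modulo
$r$. The bound follows from Brun's sieve \cite[Theorem 2.2]{HR} and
Mertens' theorem.
\end{proof}

The case $\mathcal{R} = \emptyset$ is the Brun--Titchmarsh inequality.
If $f$ is multiplicative and $0 \leq f \leq 1$, then
\cite[Theorem 01]{HT} gives
\begin{equation}
\label{hall}
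  \sum_{m \leq Y} f(m) \ll Y \exp\Bigl( -\sum_{r \leq Y}
  \frac{1-f(r)}{r} \Bigr).
\end{equation}
We also use the standard bounds
$\sum_{m \leq Y} \tau(m)^{6} \ll Y (\log Y)^{63}$ and
$\sum_{m \leq Y} (m/\varphi(m))^{4} \ll Y$ for $Y \geq 2$. The second
implies that $\sum_{m \sim Y} 1/\varphi(m) \ll 1$ for all $Y > 0$.
Lastly, by the prime number theorem there is a constant $c_{0}$ with
\begin{equation}
\label{mertens}
  \sum_{r \leq e^{v}} \frac{1}{r} = \log v + c_{0} + O(v^{-2})
  \qquad (v \geq 1).
\end{equation}

\section{Connection between Lucas sequences and $G(\F_{p})$}
\label{modp}

Following Cubre and Rouse, we realize $Z(p)$ as the order of a point on
a torus. Let $G$ be the curve $u^{2} - \Delta v^{2} = 1$ with the group
law
\[
  (u_{1},v_{1}) + (u_{2},v_{2})
  = (u_{1}u_{2} + \Delta v_{1}v_{2},\ u_{1}v_{2} + u_{2}v_{1}).
\]
Over a field that contains $\sqrt{\Delta}$ and in which $2\Delta \ne 0$,
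the map $\iota(u,v) = u + v\sqrt{\Delta}$ is an isomorphism onto the
multiplicative group. Its inverse sends $t$ to
$\bigl((t+t^{-1})/2, (t-t^{-1})/(2\sqrt{\Delta})\bigr)$. Let
$\alpha, \beta = (a_{1} \pm \sqrt{\Delta})/2$ and $\gamma = \alpha/\beta$.
Since $\alpha\beta = -a_{2}$, the point
\[
  P = \left( -\frac{a_{1}^{2}+\Delta}{4a_{2}},\
  -\frac{a_{1}}{2a_{2}} \right) \in G(\Q)
\]
has $\iota(P) = \gamma$. For the Fibonacci numbers $P = (-3/2,-1/2)$.
Except in Section~\ref{sieve}, we assume from now on that
$p \nmid 2a_{2}\Delta$, and we put
$N(p) = p - \bigl(\frac{\Delta}{p}\bigr)$.

\begin{lem}
\label{order}
The group $G(\F_{p})$ is cyclic of order $N(p)$, and $P$ has order
$Z(p)$ in it.
\end{lem}
\begin{proof}
If $\Delta$ is a square modulo $p$, then $\iota$ identifies $G(\F_{p})$
with $\F_{p}^{\times}$. Otherwise it identifies $G(\F_{p})$ with the
elements of norm $1$ in $\F_{p^{2}}^{\times}$. The formula
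$U_{n} = (\alpha^{n} - \beta^{n})/\sqrt{\Delta}$ shows that
$p \mid U_{n}$ exactly when $\gamma^{n} = 1$ in $\F_{p^{2}}$.
\end{proof}

Let $i(p) = N(p)/Z(p)$ be the index of the subgroup generated by $P$.
The next identity goes back to Moree \cite{Moree}, and was adapted to
Lucas sequences in \cite[Lemma 5.1]{Sanna}.

\begin{lem}
\label{inclexcl}
For all $m$ and $p$,
\begin{equation}
\label{identity}
  \one[m \mid Z(p)] = \sum_{d \mid m^{\infty}} \sum_{a \mid d} \mu(a)\,
  \one\bigl[\, md/a \mid N(p) \text{ and } d \mid i(p) \,\bigr].
\end{equation}
\end{lem}
\begin{proof}
Write $d = av$, so that $v \mid m^{\infty}$ and $a \mid \rad(m)$ vary
independently. For a given $v$, the sum over $a$ is $1$ if
$mv \mid N(p)$, $v \mid i(p)$ and $\gcd(i(p)/v, m) = 1$, and it is $0$
otherwise. The last two conditions hold for exactly one
$v \mid m^{\infty}$. For that $v$, we have $mv \mid Z(p)i(p)$ if and only
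if $m \mid Z(p)$.
\end{proof}

In sums of this kind $a$ always runs over squarefree numbers. Then
$a \mid m$, and so $d$ divides $md/a$.

\section{Galois theory}
\label{galois}

For $d \mid n$, let $K_{n,d}$ be the field generated by the coordinates
of the $n$-torsion points of $G$ and of the points $R$ with $dR = P$.
It is Galois over $\Q$, and applying $\iota$ shows that
\[
  L_{n,d} := K_{n,d}(\sqrt{\Delta})
  = \Q(\sqrt{\Delta}, \zeta_{n}, \gamma^{1/d}).
\]
Only primes dividing $2a_{2}\Delta n$ can ramify in $L_{n,d}$. Put
$\theta(n,d) = 1/|K_{n,d} : \Q|$. We need just two facts about these
degrees.

\begin{lem}
\label{degree}
We have $\theta(n,d) \ll 1/(d\varphi(n))$. If $u$ is coprime to
$2a_{2}\Delta n$, then $\theta(nu,d) = \theta(n,d)/\varphi(u)$.
\end{lem}
\begin{proof}
Let $K = \Q(\sqrt{\Delta})$. By Kummer theory,
$|L_{n,d} : K(\zeta_{n})| = d/e$ for a divisor $e$ of $d$ such that
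$\gamma$ is an $e$th power in $K(\zeta_{n})$. Thus $t^{e} - \gamma$
splits in an abelian extension of $K$. The number of roots of unity in
$K$ divides $12$, so Theorem~\ref{schinzel} shows that $\gamma^{12}$ is
an $e$th power in $K$. Since $K^{\times}$ modulo torsion is free abelian
and $\gamma$ is not torsion, $e$ is bounded. The first claim follows from
$|K_{n,d} : \Q| \geq d\varphi(n)/(2e)$.

The field $K_{nu,d}$ is obtained from $K_{n,d}$ by adjoining the
$u$-torsion of $G$, which is cyclic of order $u$. Hence
$|K_{nu,d} : K_{n,d}| \leq \varphi(u)$. On the other hand, no prime
ramifies in both $L_{n,d}$ and $\Q(\zeta_{u})$, so these fields meet in
$\Q$. Therefore
$|K_{nu,d} : K_{n,d}| \geq |L_{n,d}(\zeta_{u}) : L_{n,d}| = \varphi(u)$.
\end{proof}

For $d \mid n$, let $\pi_{n,d}(x)$ be the number of $p \leq x$ with
$n \mid N(p)$ and $d \mid i(p)$.

\begin{lem}
\label{count}
For $x \geq 2$ we have
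$\pi_{n,d}(x) = \theta(n,d) \Li(x) + O(\sqrt{x} \log(nx))$.
\end{lem}
\begin{proof}
Suppose that $p \nmid n$, and choose a prime $\mathfrak{p}$ of $L_{n,d}$
above $p$. Under $\iota$, the two sets of points that define $K_{n,d}$
become the roots of $t^{n} - 1$ and of $t^{d} - \gamma$. Both polynomials
are separable modulo $\mathfrak{p}$, so each set reduces bijectively onto
the corresponding subset of $G(\overline{\F}_{p})$. It follows that $p$
splits completely in $K_{n,d}$ if and only if all the reduced points lie
in $G(\F_{p})$. By Lemma~\ref{order}, this means that $n \mid N(p)$ and
$d \mid i(p)$. Now apply Theorem~\ref{cheb}, noting that
$|K_{n,d} : \Q| \leq 2n^{2}$ and that we have ignored only
$O(\log 2n)$ primes.
\end{proof}

We can now justify \eqref{baseline}, by Moree's argument.

\begin{lem}
\label{uniform}
We have
\begin{equation}
\label{series}
  \zeta(m) = \sum_{d \mid m^{\infty}} \sum_{a \mid d}
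  \mu(a)\, \theta(md/a, d)
\end{equation}
and $\zeta(m) \ll 1/\varphi(m)$. The estimate \eqref{baseline} holds
uniformly for $m \geq 1$.
\end{lem}
\begin{proof}
Let $m \leq x+1$, and sum \eqref{identity} over $p \leq x$. Only the
terms with $d \leq x+1$ contribute. Their number is at most
\[
  \sum_{d \mid m^{\infty}} 2^{\omega(d)}
  \Bigl(\frac{x+1}{d}\Bigr)^{\epsilon}
  = (x+1)^{\epsilon} \prod_{r \mid m}
  \Bigl(1 + \frac{2}{r^{\epsilon}-1}\Bigr) \ll_{\epsilon} x^{2\epsilon},
\]
and we apply Lemma~\ref{count} to each. Since
$\theta(md/a,d) \ll 1/(d\varphi(d))$, the terms of \eqref{series} with
$d > x+1$ add up to $O(x^{-1/2})$. This proves \eqref{baseline} with the
series in place of $\zeta(m)$, and letting $x \to \infty$ gives
\eqref{series}. From $M(m,x) \leq \pi_{m,1}(x)$ we get
$\zeta(m) \leq \theta(m,1) \ll 1/\varphi(m)$. This bound also gives
\eqref{baseline} for $m > x+1$, where $M(m,x) = 0$.
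\end{proof}

\section{Sieve theory}
\label{sieve}

For the rest of the paper $x$ is large, and
\[
  X = \Li(x), \qquad T = (\log x)^{100}.
\]
Let $s(m)$ be the largest $T$-smooth divisor of $m$. This section makes
no use of the Lucas sequence or of ERH. Its purpose is to prove the
following inequality.

\begin{thm}
\label{transfer}
For each odd prime $p \leq x$, let $N(p)$ be either $p-1$ or $p+1$, and
for each $T$-smooth $s$ let $w_{s}(p)$ be a complex number with
$|w_{s}(p)| \leq 1$. Let $g$ be a function such that
$|g(m)| \leq C_{0}\, m/\varphi(m)^{2}$ for all $m$, and
$g(mr) = g(m)/(r-1)$ whenever $r > T$ and $r \nmid m$. Define
\[
  A(m) = \sum_{\substack{2 < p \leq x\\ m \mid N(p)}} w_{s(m)}(p), \qquad
  E(m) = A(m) - g(m) X.
\]
If $x^{1/3} \leq Q \leq x^{2/3}$ and
$(\log\log x)^{7}/\log x \leq \lambda \leq 1$, then
\[
  \sum_{m \sim Q} |E(m)| \ll \lambda^{0.085} X
  + \sum_{m \leq 2Qx^{-\lambda}} |E(m)|.
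\]
The implied constant depends only on $C_{0}$.
\end{thm}

We start with an estimate for close pairs of divisors. Set
$\kappa = \sqrt{2}$, so that $2/\kappa = \kappa$, and let
\[
  W(B) = \#\{ (b,b') : b \mid B,\ b' \mid B,\ 1/2 \leq b/b' \leq 2 \}.
\]
By a \emph{random product over} an interval we mean a product of distinct
primes from that interval, in which each prime $r$ is included
independently with probability $1/r$. Expectation is denoted by $\E$.

\begin{lem}
\label{close}
Let $y \geq T$, and let $B$ be a random product over $(T,y]$. Then
\[
  \E\bigl[ W(B)^{1/2} \bigr] \ll \frac{(\log y)^{1/2}}{\log T}
  + \left(\frac{\log y}{\log T}\right)^{\kappa-1}.
\]
\end{lem}
\begin{proof}
Let $\tau(B,t) = \sum_{b \mid B} b^{it} = \prod_{r \mid B} (1 + r^{it})$.
The function
\[
  \int_{-1}^{1} (1-|t|) e^{itu}\, dt
  = \left(\frac{\sin(u/2)}{u/2}\right)^{2}
\]
is nonnegative, and is at least $1/2$ for $|u| \leq \log 2$. Hence
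$W(B) \leq 4 \int_{0}^{1} |\tau(B,t)|^{2}\, dt$. Cover $[0,1]$ by
$[0,1/\log y]$ and the intervals $[V,2V]$, where $V = 2^{j}/\log y \leq 1$
and $j \geq 0$. Since the square root is subadditive, we may treat these
intervals separately. The first one contributes at most
$(\log y)^{-1/2}\, \E[\tau(B)] \ll (\log y)^{1/2}/\log T$.

For the interval $[V,2V]$, put $Y = \max(T, e^{1/V}) \leq y$. Write
$B = B_{1}B_{2}$, with $B_{1}$ being $Y$-smooth and $B_{2}$ being
$Y$-rough. For $V \leq t \leq 2V$ we have $t \leq 2$ and
$t \log Y \geq 1$, so \eqref{mertens} and partial summation give
\[
  \sum_{Y < r \leq y} \frac{\cos(t \log r)}{r}
  = \int_{\log Y}^{\log y} \frac{\cos(tv)}{v}\, dv + O(1) = O(1).
\]
It follows that
\[
  \E\bigl[ \kappa^{-\omega(B_{2})} |\tau(B_{2},t)|^{2} \bigr]
  = \prod_{Y < r \leq y}
  \left(1 + \frac{\kappa - 1 + \kappa\cos(t \log r)}{r}\right)
  \ll \left(\frac{\log y}{\log Y}\right)^{\kappa-1}.
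\]
The same bound holds for $\E[\kappa^{\omega(B_{2})}]$, while
$\E[\tau(B_{1})] \ll \log Y/\log T$. Using
$|\tau(B,t)| \leq \tau(B_{1}) |\tau(B_{2},t)|$, independence, and the
Cauchy--Schwarz inequality in $B_{2}$, we obtain
\[
  \E\left[ \Bigl( \int_{V}^{2V} |\tau(B,t)|^{2}\, dt \Bigr)^{1/2} \right]
  \ll V^{1/2}\, \frac{\log Y}{\log T}
  \left(\frac{\log y}{\log Y}\right)^{\kappa-1}.
\]
If $Y = e^{1/V}$, the right side is
$2^{-j(3/2-\kappa)} (\log y)^{1/2}/\log T$. If $Y = T$, it is
$V^{1/2} (\log y/\log T)^{\kappa-1}$. As $\kappa < 3/2$ and $V \leq 1$,
summing the two geometric series finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{transfer}]
By Lemma~\ref{brun},
\begin{equation}
\label{bt}
  \#\{ p \leq x : q \mid N(p) \} \ll X/\varphi(q)
  \qquad (q \leq x^{4/5}).
\end{equation}
Thus $E(m) \ll Xm/\varphi(m)^{2}$ for $m \leq 2Q$, and
$\sum_{m \sim Q} |E(m)| \ll X$. We may therefore assume that $\lambda$ is
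smaller than any given absolute constant. Put
\[
  J = 2000, \quad \delta = \lambda^{1/1000}, \quad y = x^{\lambda}, \quad
  z = x^{\delta}, \quad H = \frac{\log z}{\log y} = \frac{\delta}{\lambda}.
\]
Then $T < y < z$ and $z^{J} \leq x^{1/100}$. Grouping equal primes and
using $\sum_{r \leq z} (\log r)^{j}/(r-1) \ll (\log z)^{j}$ for
$j \geq 1$, we find that
\begin{equation}
\label{moment}
  \sum_{r_{1}, \ldots, r_{J} \leq z}
  \frac{\log r_{1} \cdots \log r_{J}}{\varphi(\lcm(r_{1},\ldots,r_{J}))}
  \ll (\log z)^{J} = \lambda^{2} (\log x)^{J}.
\end{equation}

\emph{Step 1: Discarding atypical moduli.} Write each $m \in (Q,2Q]$ as
\[
  m = sbcn,
\]
where the prime factors of $s$, $b$, $c$ and $n$ lie in $[2,T]$,
$(T,y]$, $(y,z]$ and $(z,\infty)$ respectively. These four letters keep
these ranges of prime factors throughout the proof. Call $m$ \emph{good}
if $bc$ is squarefree, $s \leq x^{1/40}$ and $bc \leq x^{1/40}$.

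The first condition fails for $O(Q/T)$ values of $m$. The second fails
for $O(Q \log T/\log x)$ values, because
$\sum_{m \leq 2Q} \log s(m) \ll Q \log T$. By \eqref{moment}, the sum of
$(\log bc)^{J}$ over those $m$ with $bc$ squarefree is
$O(\lambda^{2} Q (\log x)^{J})$, so $O(\lambda^{2}Q)$ of them fail the
third. Altogether $O(\lambda Q)$ values of $m$ are not good. By the
Cauchy--Schwarz inequality, their contribution to $\sum |E(m)|$ is
\[
  \ll \frac{X}{Q} (\lambda Q)^{1/2}
  \Bigl( \sum_{m \leq 2Q} \frac{m^{4}}{\varphi(m)^{4}} \Bigr)^{1/2}
  \ll \lambda^{1/2} X.
\]
From here on $b$ and $c$ are squarefree.

\emph{Step 2: Centering.} Define a multiplicative function $\nu$ on the
squarefree integers by
\[
  \nu(r) = \frac{1}{\kappa(r-1)+1}.
\]
For $r \geq 3$ we have $\nu(r) \leq 1/r$ and
$1/2 \leq (r-1)\nu(r) \leq 1/\kappa$. In particular
\begin{equation}
\label{numass}
  \sum_{c} \nu(c) = \prod_{y < r \leq z} (1 + \nu(r)) \ll H^{1/\kappa}.
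\end{equation}
For good $m = sbcn$, put
\[
  \widetilde{A}(m) = \sum_{u \mid c} \mu(u)\nu(u) A(m/u), \qquad
  \widetilde{g}(m) = \sum_{u \mid c} \mu(u)\nu(u) g(m/u).
\]
Separating the term $u = 1$ gives
\[
  |E(m)| \leq |\widetilde{A}(m)| + X |\widetilde{g}(m)|
  + \sum_{u \mid c,\ u > 1} \frac{|E(m/u)|}{u}.
\]
In the last sum $u > y$. When we sum over $m$, a given $q = m/u$
satisfies $q \leq 2Q/y$ and has total weight at most
$\sum_{u \sim Q/q} 1/u \ll 1$. This accounts for the second term in the
theorem.

The hypothesis on $g$ gives
$\widetilde{g}(m) = g(m) \prod_{r \mid c} (1 - (r-1)\nu(r))$, and so
$\widetilde{g}(m) \ll 2^{-\omega(c)} m/\varphi(m)^{2}$. By \eqref{hall},
the sum of $4^{-\omega(c)}$ over good $m$ is $O(QH^{-3/4})$. The
Cauchy--Schwarz inequality now shows that
$\sum |\widetilde{g}(m)| \ll H^{-3/8} \leq \lambda^{1/3}$. It remains to
bound $\sum |\widetilde{A}(m)|$.

Let $B(p)$ and $C(p)$ be the products of the distinct prime factors of
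$N(p)$ in $(T,y]$ and in $(y,z]$, and define
\[
  \psi_{c}(C) = \prod_{r \mid c} \bigl( \one[r \mid C] - \nu(r) \bigr).
\]
Since $s(m/u) = s$ for every $u \mid c$, we have
\begin{equation}
\label{atilde}
  \widetilde{A}(m) = \sum_{p \,:\, sn \mid N(p)} w_{s}(p)\,
  \one[b \mid B(p)]\, \psi_{c}(C(p)).
\end{equation}
Call $p$ \emph{typical} if $B(p)C(p) \leq x^{1/10}$.

\emph{Step 3: Discarding atypical primes.} Let $q = m/u$, with $m$ good
and $u \mid c$. If $p$ is not typical, then the primes in $(T,z]$ that
divide $N(p)$ but not $q$ have product greater than $x^{1/20}$. Take the
$J$th power of the logarithm of this product and sum over the $p$ with
$q \mid N(p)$. By \eqref{bt} and \eqref{moment}, the result is
$O(\lambda^{2} (\log x)^{J} X/\varphi(q))$. Hence there are
$O(\lambda^{2} X/\varphi(q))$ atypical primes with $q \mid N(p)$. Their
total contribution to $\sum |\widetilde{A}(m)|$ is
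\[
  \ll \lambda^{2} X \sum_{u} \nu(u) \sum_{q \sim Q/u} \frac{1}{\varphi(q)}
  \ll \lambda^{2} H^{1/\kappa} X \leq \lambda X,
\]
where $u$ runs over the same integers as $c$ in \eqref{numass}.

\emph{Step 4: Passing to random products.} Let $\widetilde{A}_{0}(m)$ be
the part of \eqref{atilde} that comes from typical primes. For good $m$,
choose $\xi(m)$ of absolute value $1$ with
$\xi(m)\widetilde{A}_{0}(m) = |\widetilde{A}_{0}(m)|$. Put $\xi(m) = 0$
for all other positive integers $m$. Then
\[
  \sum_{m \text{ good}} |\widetilde{A}_{0}(m)| \leq \sum_{sn \leq 2Q}\
  \sum_{\substack{p \text{ typical}\\ sn \mid N(p)}}
  |F_{s,n}(B(p),C(p))|,
\]
where
\[
  F_{s,n}(B,C) = \sum_{c} \psi_{c}(C) \sum_{b \mid B} \xi(sbcn).
\]

Fix $s$ and $n$, and values $B$ and $C$ with $BC \leq x^{1/10}$. Then
$q = snBC \leq x^{4/5}$. If $sn \mid N(p)$, $B(p) = B$ and $C(p) = C$,
then $N(p) = qk$, where $k$ is divisible by no prime $r \in (T,z]$ with
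$r \nmid BC$. Also $\varphi(nBC) \gg nBC$, because $nBC \leq x$ is
$T$-rough. By Lemma~\ref{brun}, the number of such $p \leq x$ is
\[
  \ll \frac{X}{\varphi(s)\, n} \cdot \frac{1}{BC}
  \prod_{\substack{T < r \leq z\\ r \nmid BC}} \left(1 - \frac{1}{r}\right).
\]
The expression after the dot is the probability that independent random
products over $(T,y]$ and $(y,z]$ take the values $B$ and $C$. Letting
$B$ and $C$ now denote these random products, we conclude that
\begin{equation}
\label{model}
  \sum_{m \text{ good}} |\widetilde{A}_{0}(m)| \ll X \sum_{s}
  \frac{1}{\varphi(s)} \sum_{n \leq x} \frac{1}{n}\, \E\, |F_{s,n}(B,C)|.
\end{equation}

\emph{Step 5: Orthogonality.} Fix $s$ and $B$, and write $\E_{C}$ for the
expectation over $C$ alone. We have
$\E_{C}[\kappa^{\omega(C)}] \ll H^{\kappa-1}$ and
$\E_{C}[\kappa^{-\omega(C)}] \ll H^{1/\kappa-1}$. Multiply the
distribution of $C$ by $\kappa^{-\omega(C)}$ and normalize it. The events
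$r \mid C$ remain independent, and their probabilities become
\[
  \frac{1/(\kappa r)}{1 - 1/r + 1/(\kappa r)} = \nu(r).
\]
For this new distribution the functions $\psi_{c}$ are orthogonal, and
$\psi_{c}^{2}$ has mean at most $\nu(c)$. Therefore
\[
  \E_{C}\bigl[ \kappa^{-\omega(C)} |F_{s,n}(B,C)|^{2} \bigr]
  \ll H^{1/\kappa-1} \sum_{c} \nu(c) \sum_{b, b' \mid B}
  |\xi(sbcn)\, \xi(sb'cn)|.
\]

We divide by $n$ and sum over $n$ first. A nonzero term has
$1/2 \leq b/b' \leq 2$ and $V < n \leq 2V$, where
$V = Q/(sbc) \geq x^{1/3-1/20} \geq z$. By \eqref{hall}, the reciprocals
of the $z$-rough integers in $(V,2V]$ add up to $O(1/\log z)$. Together
with \eqref{numass} and $2/\kappa = \kappa$, this gives
\[
  \sum_{n \leq x} \frac{1}{n}\,
  \E_{C}\bigl[ \kappa^{-\omega(C)} |F_{s,n}(B,C)|^{2} \bigr]
  \ll H^{\kappa-1}\, \frac{W(B)}{\log z}.
\]
By Mertens' theorem we also have
\[
  \sum_{n \leq x} \frac{1}{n}\, \E_{C}\bigl[ \kappa^{\omega(C)} \bigr]
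  \ll H^{\kappa-1}\, \frac{\log x}{\log z} = \frac{H^{\kappa-1}}{\delta}.
\]
The Cauchy--Schwarz inequality in $n$ and $C$ yields
\[
  \sum_{n \leq x} \frac{1}{n}\, \E_{C} |F_{s,n}(B,C)|
  \ll \delta^{-1/2} H^{\kappa-1} \left(\frac{W(B)}{\log z}\right)^{1/2}.
\]

Finally we average over $B$. Since $\log y \gg (\log T)^{7}$ and
$(2-\kappa)/(3/2-\kappa) < 7$, Lemma~\ref{close} gives
$\E[W(B)^{1/2}] \ll (\log y)^{1/2}/\log T$. The sum of $1/\varphi(s)$
over all $T$-smooth $s$ is $O(\log T)$. So the right side of
\eqref{model} is
\[
  \ll \delta^{-1/2} H^{\kappa-3/2} X
  = \lambda^{3/2-\kappa-(2-\kappa)/1000} X \leq \lambda^{0.085} X,
\]
because $3/2 - \kappa - (2-\kappa)/1000 = 0.0852\ldots$.
\end{proof}

\begin{rem}
Take $N(p) = p-1$, $w_{s}(p) = 1$ and $g = 1/\varphi$, and bound the
smaller moduli by the Bombieri--Vinogradov theorem. This recovers the
prime number theorem for the class $1$ modulo almost all
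$m \leq x^{1/2+o(1)}$, a consequence of \cite{BFI3}, with no use of
Kloosterman sums.
\end{rem}

\section{Density computations}
\label{density}

We return to the Lucas sequence. To apply Theorem~\ref{transfer}, we must
show that the large prime factors of $m$ rarely divide $i(p)$. The first
lemma follows Hooley's treatment of Artin's conjecture \cite{Hooley67}.

\begin{lem}
\label{index}
There is a set $\mathcal{E}$ of primes $p \leq x$ with
\[
  \sum_{p \in \mathcal{E}} \tau(N(p))^{3} \ll \frac{x}{(\log x)^{18}}
\]
and the following property. If $p \leq x$ and $p \notin \mathcal{E}$,
then $s(i(p)) \leq T$, and every prime factor of $i(p)$ that exceeds $T$
lies in $I = (\sqrt{x}/T, \sqrt{x}\,T]$.
\end{lem}
\begin{proof}
Let $\mathcal{E}$ consist of the $p \leq x$ for which
$i(p) > \sqrt{x}\,T$, or $i(p)$ has a divisor in $(T, \sqrt{x}/T]$. A
$T$-smooth number greater than $T$ has a divisor in $(T,T^{2}]$, so the
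stated property holds.

A prime of the first kind divides $U_{n}$ for some
$n \leq 2\sqrt{x}/T$. Since $U_{n} \ne 0$ and $\log |U_{n}| \ll n$, there
are $O(x/T^{2})$ of these. By Lemmas~\ref{degree} and \ref{count}, the
number of primes of the second kind is at most
\[
  \sum_{T < d \leq \sqrt{x}/T} \pi_{d,d}(x)
  \ll \sum_{d > T} \frac{x}{d\varphi(d)} + \frac{x \log x}{T}
  \ll \frac{x \log x}{T}.
\]
By the Cauchy--Schwarz inequality, the sum in the lemma is
\[
  \ll \Bigl(\frac{x \log x}{T}\Bigr)^{1/2}
  \bigl(x (\log x)^{63}\bigr)^{1/2} = \frac{x}{(\log x)^{18}}. \qedhere
\]
\end{proof}

Let $\chi(m,p)$ and $\zeta^{*}(m)$ be the sums \eqref{identity} and
\eqref{series} restricted to $d \leq T$. Define
\begin{align*}
  M^{*}(m) &= \sum_{p \leq x} \chi(m,p)
  = \sum_{\substack{d \mid m^{\infty}\\ d \leq T}} \sum_{a \mid d}
  \mu(a)\, \pi_{md/a,\,d}(x),\\
  A(m) &= \#\{ p \leq x : p \notin \mathcal{E},\ m \mid N(p),\
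  s(m) \mid Z(p) \}.
\end{align*}
The next lemma compares these quantities with $M(m,x)$ and $\zeta(m)$.

\begin{lem}
\label{compare}
For $1/2 \leq Q \leq x$, the following estimates hold.
\begin{enumerate}
\item[(a)] $\sum_{m \geq 1} |M^{*}(m) - A(m)| \ll x/(\log x)^{18}$.
\item[(b)] $\sum_{m \sim Q} |M(m,x) - A(m)|
  \ll x \log\log x/(\log x)^{2}$.
\item[(c)] $\sum_{m \sim Q} |\zeta(m) - \zeta^{*}(m)| \ll T^{-1/2}$.
\item[(d)] $\sum_{m \leq \sqrt{x}/T^{3}} |A(m) - \zeta^{*}(m)X|
  \ll x/(\log x)^{18}$.
\end{enumerate}
Moreover, $g = \zeta^{*}$ satisfies the hypotheses of
Theorem~\ref{transfer} with $C_{0} \ll 1$.
\end{lem}
\begin{proof}
Write $m = sm'$ with $s = s(m)$. Every $d \leq T$ is coprime to $m'$, and
so $\chi(m,p) = \chi(s,p) \one[m' \mid N(p)]$. If $p \notin \mathcal{E}$,
every $T$-smooth divisor of $i(p)$ is at most $T$, so
$\chi(s,p) = \one[s \mid Z(p)]$ by Lemma~\ref{inclexcl}. Hence
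$M^{*}(m) - A(m) = \sum_{p \in \mathcal{E}} \chi(m,p)$. We always have
$|\chi(m,p)| \leq \tau(N(p))^{2}\, \one[m \mid N(p)]$, so (a) follows
from Lemma~\ref{index}.

In (b), the primes in $\mathcal{E}$ again contribute
$O(x/(\log x)^{18})$. Any other prime counted by $M(m,x)$ is counted by
$A(m)$. If $p$ is counted by $A(m)$ and not by $M(m,x)$, then $m'$ and
$i(p)$ have a common prime factor $\ell$, which lies in $I$. Write
$m = \ell j$ and $N(p) = \ell jk$. Then
\[
  \frac{Q}{\sqrt{x}\,T} < j \leq \frac{2QT}{\sqrt{x}}, \qquad
  k \leq \frac{x+1}{Q}, \qquad \ell \leq \frac{2Q}{j}.
\]
For fixed $j$ and $k$, both $\ell$ and $jk\ell \pm 1$ are prime. Apply
Lemma~\ref{brun} with $Y = 2Q/j \geq \sqrt{x}/T$, taking for
$\mathcal{R}$ the primes up to $x^{1/3}$. The number of pairs $(m,p)$ is
then
\[
  \ll \frac{Q}{(\log x)^{2}} \sum_{j} \frac{1}{\varphi(j)}
  \sum_{k} \frac{k}{\varphi(k)} \ll \frac{x \log T}{(\log x)^{2}}.
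\]
This proves (b).

If $a \mid d \mid m^{\infty}$, then $\varphi(md/a) = \varphi(m)d/a$. So
Lemma~\ref{degree} gives
\begin{equation}
\label{term}
  \theta(md/a,d) \ll \frac{a}{d^{2}\varphi(m)}.
\end{equation}
The sum of $1/\varphi(m)$ over the multiples $m$ of $\rad(d)$ in $(Q,2Q]$
is $O(1/\varphi(\rad(d)))$, and $a/\varphi(\rad(d)) \leq d/\varphi(d)$.
The sum in (c) is therefore
$\ll \sum_{d > T} \tau(d)/(d\varphi(d)) \ll T^{-1/2}$.

There are $O(T \log T)$ terms in $M^{*}(m)$. By Lemma~\ref{count}, we
have $M^{*}(m) = \zeta^{*}(m)X + O(T^{2}\sqrt{x})$ for $m \leq x$.
Together with (a), this proves (d).

For the last assertion, \eqref{term} gives
\[
  \zeta^{*}(m) \ll \frac{1}{\varphi(m)} \prod_{r \mid m}
  \left(1 + \frac{1+r}{r^{2}-1}\right) = \frac{m}{\varphi(m)^{2}}.
\]
If $r > T$ and $r \nmid m$, then $\zeta^{*}(mr)$ and $\zeta^{*}(m)$
involve the same pairs $(d,a)$, and $r \nmid 2a_{2}\Delta md$.
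Lemma~\ref{degree} shows that $\zeta^{*}(mr) = \zeta^{*}(m)/(r-1)$.
\end{proof}

Since $\sum_{m \sim Q} \zeta(m) \ll 1$ and
$\pi(x) - X \ll x/(\log x)^{2}$, it is enough to prove
Theorems~\ref{main} and \ref{mean} with $X$ in place of $\pi(x)$.

\begin{proof}[Proof of Theorem~\ref{main}]
Put $E(m) = A(m) - \zeta^{*}(m)X$. By parts (b) and (c) of
Lemma~\ref{compare}, we need only bound $\sum_{m \sim Q} |E(m)|$. If
$Q < x^{1/3}$, this is done by part (d).

Otherwise we apply Theorem~\ref{transfer} with $g = \zeta^{*}$. We take
$w_{s}(p) = 0$ if $p \in \mathcal{E}$ or $p \mid 2a_{2}\Delta$, and
$w_{s}(p) = \one[s \mid Z(p)]$ for all other $p$. Choose
\[
  \lambda = \eta + \frac{(\log\log x)^{7}}{\log x}.
\]
Then $2Qx^{-\lambda} \leq 2\sqrt{x}\, e^{-(\log\log x)^{7}}
\leq \sqrt{x}/T^{3}$, so part (d) applies to the smaller moduli. As
$0.085 > 1/12$, we obtain
\[
  \sum_{m \sim Q} |E(m)| \ll \lambda^{0.085} X + \frac{x}{(\log x)^{18}}
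  \ll \left(\eta + \frac{1}{\log x}\right)^{1/12} X. \qedhere
\]
\end{proof}

For larger $m$ we replace a divisor of $N(p)$ by the complementary one.
This is a classical device; see \cite{Fiorilli} for its use with primes
in progressions. To identify the main term afterwards we need the
following lemma.

\begin{lem}
\label{dyadic}
For $d \mid n$, let $\Phi_{n,d}(Y) = \sum_{j \sim Y} \theta(nj,d)$. There
is a number $c_{n,d}$ such that
\[
  \Phi_{n,d}(Y) = c_{n,d} + O(d^{-3/2} Y^{-1/3}),
\]
uniformly in $n$, $d$ and $Y > 0$.
\end{lem}
\begin{proof}
Let $D = 2|a_{2}\Delta| n$. For all $Y > 0$ we have
$\sum_{v \sim Y} 1/v = \log 2 + O(Y^{-1/3})$. Since
$j/\varphi(j) = \sum_{e \mid j} \mu(e)^{2}/\varphi(e)$, it follows that
\begin{align*}
  \sum_{\substack{j \sim Y\\ \gcd(j,D)=1}} \frac{1}{\varphi(j)}
  &= \sum_{\gcd(e,D)=1} \frac{\mu(e)^{2}}{e\varphi(e)}
  \sum_{f \mid D} \frac{\mu(f)}{f} \sum_{v \sim Y/(ef)} \frac{1}{v}\\
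  &= c_{D} + O(\tau(D) Y^{-1/3})
\end{align*}
for some number $c_{D}$.

In $\Phi_{n,d}(Y)$, write $j = j_{1}j_{2}$ with $j_{1} \mid D^{\infty}$
and $\gcd(j_{2},D) = 1$. Lemma~\ref{degree} gives
$\theta(nj,d) = \theta(nj_{1},d)/\varphi(j_{2})$ and
$\theta(nj_{1},d) \ll 1/(d\varphi(n)j_{1})$. Summing over $j_{2}$ first,
we see that $\Phi_{n,d}(Y)$ differs from
$c_{n,d} = c_{D} \sum_{j_{1}} \theta(nj_{1},d)$ by
\[
  \ll \frac{\tau(D) Y^{-1/3}}{d\varphi(n)}
  \sum_{j_{1} \mid D^{\infty}} j_{1}^{-2/3}
  \leq \frac{\tau(D)\, 3^{\omega(D)}}{d\varphi(n)}\, Y^{-1/3}
  \ll \frac{Y^{-1/3}}{d\sqrt{n}}.
\]
This is enough, as $n \geq d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mean}]
If $Q \leq \sqrt{x}\,T^{4}$, apply Theorem~\ref{main} with
$\eta = 4\log T/\log x$. Suppose then that $Q > \sqrt{x}\,T^{4}$. By
Lemma~\ref{compare}, we may replace $M(m,x)$ by $M^{*}(m)$ and $\zeta(m)$
by $\zeta^{*}(m)$. Given $d \leq T$ and a squarefree divisor $a$ of $d$,
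put
\[
  h = \lcm(q, \rad(d)), \qquad n = hd/a, \qquad V = Q/h.
\]
Then $d \mid n$, $Q \leq nV \leq Qd$ and $V \geq Q/(qd)$. Writing
$m = hj$, we find that the sum to be estimated is
\begin{equation}
\label{opened}
  \sum_{d \leq T} \sum_{a \mid d} \mu(a)
  \Bigl( \sum_{j \sim V} \pi_{nj,d}(x) - \Phi_{n,d}(V) X \Bigr).
\end{equation}

In the sum over $j$, write $N(p) = njk$ and sum over $k \leq (x+1)/Q$
instead. For each $k$ we must count the primes $p \leq x$ with
$nk \mid N(p)$, $d \mid i(p)$ and $nkV < N(p) \leq 2nkV$. Replacing
$N(p)$ by $p$ in the last condition changes the count by $O(1)$. So
Lemma~\ref{count} gives
\begin{align*}
  \sum_{j \sim V} \pi_{nj,d}(x)
  &= \sum_{k} \theta(nk,d) \int_{2}^{x}
  \frac{\one[nkV < t \leq 2nkV]}{\log t}\, dt
  + O\Bigl(\frac{x^{3/2} \log x}{Q}\Bigr)\\
  &= \int_{2}^{x} \Phi_{n,d}\Bigl(\frac{t}{2nV}\Bigr) \frac{dt}{\log t}
  + O\Bigl(\frac{x \log x}{T^{4}}\Bigr).
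\end{align*}
These error terms contribute $O(x/T)$ to \eqref{opened}. By
Lemma~\ref{dyadic}, the last integral differs from $\Phi_{n,d}(V)X$ by
\[
  \ll d^{-3/2} \int_{2}^{x} \left( \Bigl(\frac{Qd}{t}\Bigr)^{1/3}
  + \Bigl(\frac{qd}{Q}\Bigr)^{1/3} \right) \frac{dt}{\log t}
  \ll_{q} d^{-7/6} \Bigl(\frac{Q}{x}\Bigr)^{1/3} X,
\]
where we used $1/Q \leq Q/x$. Since $\sum_{d} \tau(d) d^{-7/6}$
converges, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{titch}]
Up to $O(1)$, the sum equals $\sum_{m \leq x+1} M(m,x)$. Apply
Theorem~\ref{mean} with $q = 1$ and $Q = (x+1)/2^{j}$, for all $j \geq 1$
with $Q \geq 1/2$. This gives
\[
  \sum_{p \leq x} \tau(Z(p)) = \pi(x) \sum_{m \leq x+1} \zeta(m)
  + O\left(\frac{x}{(\log x)^{1/13}}\right).
\]
Let $h(e) = \mu(e)^{2} \prod_{r \mid e} (r^{2}-1)^{-1}$.
Theorem~\ref{CRthm} can be written as
\[
  \zeta(m) = \frac{1}{m} \Bigl(1 + \tfrac{1}{4} \one[10 \mid m]
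  - \tfrac{3}{4} \one[20 \mid m]\Bigr) \sum_{e \mid m} h(e).
\]
Changing the order of summation, we get
\[
  \sum_{m \leq x+1} \zeta(m) = \bigl(C_{1} + \tfrac{1}{4} C_{10}
  - \tfrac{3}{4} C_{20}\bigr) \log x + O(1), \qquad
  C_{q} = \sum_{e \geq 1} \frac{h(e)}{\lcm(e,q)}.
\]
Here $C_{1} = \prod_{r} (1 + 1/(r^{3}-r))$. Comparing the Euler factors
at $2$ and $5$ shows that
$C_{10} = \frac{4}{7} \cdot \frac{25}{121}\, C_{1}$ and
$C_{20} = \frac{1}{2} C_{10}$. The coefficient of $\log x$ is thus
$\frac{1669}{1694} C_{1}$, and the prime number theorem completes the
proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BFI2} E. Bombieri, J. B. Friedlander and H. Iwaniec,
\emph{Primes in arithmetic progressions to large moduli. II},
Math. Ann. \textbf{277} (1987), 361--393.

\bibitem{BFI3} E. Bombieri, J. B. Friedlander and H. Iwaniec,
\emph{Primes in arithmetic progressions to large moduli. III},
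J. Amer. Math. Soc. \textbf{2} (1989), 215--224.

\bibitem{BA} P. S. Bruckman and P. G. Anderson,
\emph{Conjectures on the $Z$-densities of the Fibonacci sequence},
Fibonacci Quart. \textbf{36} (1998), 263--271.

\bibitem{Cera} J. Cera Da Concei\c{c}\~ao,
\emph{Explicit prime densities for Lucas sequence rank divisibility},
preprint (2026), arXiv:2604.20014.

\bibitem{CR} P. Cubre and J. Rouse,
\emph{Divisibility properties of the Fibonacci entry point},
Proc. Amer. Math. Soc. \textbf{142} (2014), 3771--3785.

\bibitem{Fiorilli} D. Fiorilli,
\emph{Residue classes containing an unexpected number of primes},
Duke Math. J. \textbf{161} (2012), 2923--2943.

\bibitem{HR} H. Halberstam and H.-E. Richert,
\emph{Sieve methods}, Academic Press, London, 1974.

\bibitem{HT} R. R. Hall and G. Tenenbaum,
\emph{Divisors}, Cambridge Tracts in Mathematics, vol. 90,
Cambridge University Press, 1988.

\bibitem{Hooley57} C. Hooley,
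\emph{On the representation of a number as the sum of two squares and a
prime}, Acta Math. \textbf{97} (1957), 189--210.

\bibitem{Hooley67} C. Hooley, \emph{On Artin's conjecture},
J. Reine Angew. Math. \textbf{225} (1967), 209--220.

\bibitem{HLWW} G. Hu, G. L\"u, Z. Wang and J. Wu,
\emph{On the higher-order Titchmarsh divisor problem},
preprint (2026), arXiv:2611.12756.

\bibitem{Lagarias} J. C. Lagarias,
\emph{The set of primes dividing the Lucas numbers has density $2/3$},
Pacific J. Math. \textbf{118} (1985), 449--461; errata, ibid.
\textbf{162} (1994), 393--396.

\bibitem{LO} J. C. Lagarias and A. M. Odlyzko,
\emph{Effective versions of the Chebotarev density theorem},
Algebraic number fields (Durham, 1975), Academic Press, London, 1977,
409--464.

\bibitem{Liu} B. Liu,
\emph{Two alternative proofs of Artin holomorphy and the extended Riemann
hypothesis, with applications}, preprint (2026), arXiv:2612.28560.

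\bibitem{Moree} P. Moree,
\emph{On primes $p$ for which $d$ divides ${\rm ord}_{p}(g)$},
Funct. Approx. Comment. Math. \textbf{33} (2005), 85--95.

\bibitem{OpenAI} OpenAI,
\emph{The extended Riemann hypothesis for Dedekind zeta functions},
OpenAI Math Release preprint, December 11, 2026.

\bibitem{Sanna} C. Sanna,
\emph{On the divisibility of the rank of appearance of a Lucas sequence},
Int. J. Number Theory \textbf{18} (2022), 2145--2156.

\bibitem{Schinzel} A. Schinzel,
\emph{Abelian binomials, power residues and exponential congruences},
Acta Arith. \textbf{32} (1977), 245--274.

\bibitem{Serre} J.-P. Serre,
\emph{Quelques applications du th\'eor\`eme de densit\'e de Chebotarev},
Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{54} (1981), 123--201.

\bibitem{Wiertelak} K. Wiertelak,
\emph{On the density of some sets of primes. IV},
Acta Arith. \textbf{43} (1984), 177--190.

\end{thebibliography}

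\end{document}
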